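\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euclidean random matching in 2D for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetto and Caglioti conjectured that the expected quadratic cost of matching two samples of $N$ points, drawn from a smooth positive density on a planar domain $\Lambda$, is asymptotic to $|\Lambda|\log N/2\pi$. They proved the estimate from above on the square. Ambrosio, Goldman and Trevisan proved the conjecture.

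We remove all hypotheses on the law except bounded support. For every probability measure on the square, the coefficient of $\log N$ is given by a deterministic variational problem, which is the linearized problem with a constraint on second derivatives. This gives a necessary and sufficient condition for the area law.

We then compute the coefficient in cases where the area law fails. A singular component of dimension $\alpha$ contributes to the leading term, with weight $2/(4-\alpha)$ on a uniformly disconnected set and with weight $2-2/\alpha$ on an arc of von Koch type. A density that vanishes linearly on a segment also produces an explicit additional term.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_N,y_1,\dots,y_N$ be independent points of $Q=[0,1]^2$ with common law $\mu$, and let $X^N$, $Y^N$ be the empirical measures of the two samples. The quadratic matching cost is
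\[
C_N=\min_\pi\sum_{i=1}^N|x_i-y_{\pi_i}|^2=N\,W_2^2(X^N,Y^N),
\]
where $\pi$ runs over the permutations and $W_2$ is the Wasserstein distance. We study
\[
a_N=N\,\E\,W_2^2(X^N,\mu),\qquad b_N=\tfrac12\,\E\,C_N .
\]
By scaling, this covers every law with bounded support in the plane. We write $\mu=\rho\de x+\mu_s$ for the Lebesgue decomposition.

For the uniform law, the order $\log N$ goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The constant was predicted by Caracciolo et al.\ \cite{CLPS}, who linearized the Monge--Amp\`ere equation, and was established by Ambrosio, Stra and Trevisan \cite{AST}. Benedetto and Caglioti \cite{BC} conjectured the \emph{area law}
\begin{equation}\label{eq:area}
a_N\sim b_N\sim\frac{|\Lambda|}{4\pi}\log N
\end{equation}
for a smooth positive density on a regular connected domain $\Lambda$. Their main theorem is the estimate from above in \eqref{eq:area} for a positive Lipschitz density on $Q$.

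Ambrosio, Goldman and Trevisan \cite{AGT} proved \eqref{eq:area} for H\"older densities bounded away from zero on Lipschitz domains, and asked about less regular data. For the uniform law on the torus, the remainder in $a_N$ was bounded in \cite{GHO}. Xu \cite{Xu} has recently obtained the constant term for smooth positive densities. In all these works the law has a continuous density that is bounded away from zero.

Here $\mu$ is arbitrary. In Section \ref{sec:results} we define a deterministic quantity $S_\mu(\lambda)$ and state our main result, Theorem \ref{th:main}: for every $\mu$, the ratios of $a_N$, $b_N$ and $S_\mu(N)$ to $\log N$ have the same upper limit and the same lower limit. Theorem \ref{th:below} says that the area of $\{\rho>0\}$ always gives an estimate from below. Theorem \ref{th:dust} extends the estimate from above of \cite{BC} to measures with a singular part, and gives a class for which it is exact. Theorems \ref{th:arc} and \ref{th:zero} give the constant for measures that charge an arc and for densities that vanish on a segment.

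Section \ref{sec:formal} explains these formulas at a formal level. Theorem \ref{th:main} is proved in Section \ref{sec:reduction}, without using the known result for the uniform law. The remaining sections are deterministic and evaluate $S_\mu$.

\medskip
We close with a few words on related settings. On the line, Bobkov and Ledoux \cite{BL} characterized the laws for which $a_N$ is bounded, and the effect of zeros of the density is studied in \cite{CDS}. In the plane, Talagrand \cite{Ta} proved an estimate from above for exponent $1$ that holds for all laws on $Q$. The constant for a general exponent on the torus is found in \cite{AGGT}, and Gaussian samples are treated in \cite{CP}. In dimension $d>2p$, where $p$ is the exponent, the leading-order bounds of Barthe and Bordenave \cite{BB} involve only the absolutely continuous part of the law. We shall see that for $d=p=2$ the singular part enters the leading term.

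\section{Some results for general measures}\label{sec:results}

We write $\nu(f)=\int f\de\nu$, and $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. Discs $B(x,r)$ are open, and matrices carry the Euclidean norm.

We consider families $f=(f_x)_{x\in Q}$ of functions in $C^2(\R^2)$ such that $f_x(y)$ is Borel in $(x,y)$, and $f_x(0)$, $\nabla f_x(0)$ are bounded in $x$. Such a family is \emph{$\lambda$-admissible} if, for every $y\in\R^2$,
\begin{equation}\label{eq:adm}
\sup_x|D^2f_x(y)|\le\lambda,\qquad \int|D^2f_x(y)|^2\,\mu(\de x)\le\lambda .
\end{equation}
Define
\begin{align*}
J(f)&=\int\Big[2\big(f_x(x)-\mu(f_x)\big)-\|\nabla f_x\|_\mu^2\Big]\mu(\de x),\\
S_\mu(\lambda)&=\sup\{J(f):\ f\text{ is $\lambda$-admissible}\}.
\end{align*}
This is a concave maximization problem. The function $S_\mu$ is nonnegative and nondecreasing.

\begin{theorem}\label{th:main}
For every $\eta\in(0,1)$ there is a constant $C$, depending only on $\eta$, such that for every probability measure $\mu$ on $Q$ and every $N\ge2$
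\begin{equation}\label{eq:main}
(1-\eta)\,S_\mu\Big(\frac N{C\log N}\Big)-C\le b_N\le a_N\le(1+\eta)\,S_\mu(CN)+C .
\end{equation}
Consequently, for each $q>0$, the ratios of $a_N$, $b_N$ and $S_\mu(N)$ to $(\log N)^q$ have the same upper limit and the same lower limit in $[0,\infty]$. In particular, for $A>0$, the following three statements are equivalent:
\[
\E\,C_N\sim \frac{A\log N}{2\pi},\qquad
\E\,W_2^2(X^N,\mu)\sim \frac{A\log N}{4\pi N},\qquad
S_\mu(\lambda)\sim \frac{A\log\lambda}{4\pi}.
\]
\end{theorem}

When these statements hold we say that $\mu$ has \emph{effective area} $A$.

\begin{theorem}\label{th:below}
For every probability measure $\mu$ on $Q$,
\[
\liminf_{N\to\infty}\frac{2\pi}{\log N}\,\E\,C_N\ge|\{\rho>0\}| .
\]
\end{theorem}

The next two theorems use the following hypothesis.
\begin{itemize}
\item[(H)] $\Lambda\subset Q$ is a connected open set with Lipschitz boundary and $\mu(\Lambda)=1$. The density $\rho$ is a finite Borel function with $\inf_\Lambda\rho>0$. Moreover, $\mu$-almost every $x$ is a Lebesgue point of $\rho$, that is, $\int_{B(x,s)}|\rho-\rho(x)|\de y=o(s^2)$ as $s\to0$.
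\end{itemize}
The last condition is automatic if $\mu_s=0$ or if $\rho$ is continuous in $\Lambda$.

For $x\in\Lambda$ and $\lambda>1$, let $r_\lambda(x)$ be the largest $r\in\{1,\frac12,\frac14,\dots\}$ such that
\begin{equation}\label{eq:radius}
\mu(B(x,r))\ge\lambda r^4 .
\end{equation}
Since $cr^2\le\mu(B(x,r))\le1$ for $r\le1$, we have $c\lambda^{-1/2}\le r_\lambda\le\lambda^{-1/4}$. Put
\[
I(\lambda)=\frac1{2\pi}\int\big(1-\mu(\{x\})\big)\log\frac1{r_\lambda(x)}\ \frac{\mu(\de x)}{\rho(x)} .
\]

Following \cite{DS}, we call a set $K$ \emph{uniformly disconnected} if there is $\kappa\in(0,1)$ such that, for all $r>0$, every finite sequence in $K$ with steps at most $\kappa r$ has diameter at most $r$. Examples are finite sets and self-similar Cantor sets with disjoint pieces, which exist in every dimension between $0$ and $2$.

\begin{theorem}\label{th:dust}
Assume {\rm(H)}.
\begin{enumerate}
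\item We have $b_N\le a_N\le I(N)+o(\log N)$.
\item If $\mu_s$ is concentrated on a compact uniformly disconnected set, then $a_N$ and $b_N$ both equal $I(N)+o(\log N)$. If in addition the local dimension $\alpha(x)=\lim_{r\to0}\log\mu(B(x,r))/\log r$ exists $\mu_s$-almost everywhere, then $\mu$ has effective area
\begin{equation}\label{eq:dust}
|\Lambda|+\int\frac{2\,(1-\mu(\{x\}))}{4-\alpha(x)}\ \frac{\mu_s(\de x)}{\rho(x)} .
\end{equation}
\end{enumerate}
\end{theorem}

It is natural to ask whether \eqref{eq:dust} holds with no condition on the set that carries $\mu_s$. It does not.

\begin{theorem}\label{th:arc}
Assume {\rm(H)}. Let $1\le\alpha<2$, and let $\gamma:[0,1]\to\Lambda$ satisfy
\[
C^{-1}|s-t|^{1/\alpha}\le|\gamma(s)-\gamma(t)|\le C|s-t|^{1/\alpha}.
\]
Suppose that $\mu_s$ is the image under $\gamma$ of a measure on $[0,1]$ whose density lies between two positive constants. Then $\mu$ has effective area
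\begin{equation}\label{eq:arc}
|\Lambda|+\Big(2-\frac2\alpha\Big)\int\frac{\mu_s(\de x)}{\rho(x)} .
\end{equation}
\end{theorem}

In the last result, $t(x)$ denotes the first coordinate of $x$ minus $\frac12$.

\begin{theorem}\label{th:zero}
Let $\mu(\de x)=|t(x)|\,h(x)\de x$, with $h$ continuous and positive on $Q$. Put $p=\mu(\{t>0\})$ and $\bar h=\int_0^1h(\frac12,s)\de s$. Then $\mu$ has effective area $1+4\pi p(1-p)/\bar h$.
\end{theorem}

\begin{remark}
Under (H), Theorems \ref{th:below} and \ref{th:dust} place all limit points of $2\pi\,\E\,C_N/\log N$ between $|\Lambda|$ and $|\Lambda|+\int\rho^{-1}\de\mu_s$. The case $\mu_s=0$ contains the main theorem of \cite{BC} and the area law \eqref{eq:area} of \cite{AGT}.
\end{remark}

\begin{remark}
Let $\mu=(1-m)\de x+m\nu$ on $Q$, where $0<m<1$ and $\nu$ is a probability measure supported in the interior. For the natural measures $\nu$ on the following sets we obtain:
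\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
\text{support of }\nu&\text{dimension}&\text{effective area}\\ \hline
\text{a point}&0&1+\frac m2\\
\text{the four-corner Cantor set}&1&1+\frac23\,\frac m{1-m}\\
\text{a segment}&1&1\\
\text{the von Koch curve}&\log_34&1+\log_2\frac43\cdot\frac m{1-m}
\end{array}
\]
In both the second and the third row, $\nu(B(x,r))$ is comparable to $r$ on the support. So the density and the local dimension do not determine the effective area.
\end{remark}

\begin{remark}
The effective area need not exist, even under (H). Let $D\subset\mathbb N$ have lower density $0$ and upper density $1$. In the previous remark take for $\nu$ a scaled copy, on a segment, of the law of $\sum_{n\in D}2\epsilon_n3^{-n}$, where the $\epsilon_n$ are independent fair bits. On its support, $\mu(B(x,3^{-n}))$ is comparable to $2^{-|D\cap[1,n]|}$. Hence $\log(1/r_N)/\log N$ oscillates, uniformly in $x$, between $1/4$ and $1/(4-\log_32)$. By Theorem \ref{th:dust}, $\E\,C_N/\log N$ does not converge.
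\end{remark}

\begin{remark}
It is suggested in \cite[Remark 2]{BC} that zeros of the density can be allowed if the support is connected. For zeros of high order along a segment this already fails by projection on a line, see \cite{CDS}. Theorem \ref{th:zero} treats the borderline case, in which the order is unchanged. For the Lipschitz density $4|t|$ it gives $\E\,C_N\sim(\frac1{2\pi}+\frac1{16})\log N$.
\end{remark}

\begin{remark}
Our results concern the leading term. Theorem \ref{th:main} does not give the exact constant when the cost grows like a power of $N$. We do not know whether the factor $\log N$ in \eqref{eq:main} can be removed.
\end{remark}

\section{A formal computation}\label{sec:formal}

This section is only motivation and is not used in the proofs. In the approach of \cite{CLPS} and \cite[Section 3]{BC}, the displacement is the gradient of $\psi=\frac1N\sum_i\phi_{x_i}$, where $-\nabla\cdot(\mu\nabla\phi_x)=\delta_x-\mu$. The Green functions $\phi_x$ formally maximize $J$, and the maximum is the divergent expression $\int\phi_x(x)\,\mu(\de x)$, with the normalization $\mu(\phi_x)=0$. A cut-off is therefore needed.

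For a general measure the length $N^{-1/2}$ is not the right cut-off. What the linearization requires is that $D^2\psi$ stay bounded. With $\lambda=N$, the two conditions in \eqref{eq:adm} say that each summand of $D^2\psi(y)$, and the variance of the sum, are at most $1$.

Suppose that $\phi_x(y)$ behaves like $-\log|x-y|/(2\pi\rho(x))$, as in \cite{BC}, and regularize it at distance $r$. The variance of $D^2\psi$ near $x$ is then of order $\mu(B(x,r))/(Nr^4)$, which leads to \eqref{eq:radius} and to $I(N)$. This assumes that the singular part creates fluctuations of mass but does not help to transport them. An arc does help, which is why its weight $2-2/\alpha$ is smaller than $2/(4-\alpha)$.

\section{Reduction to the linearized problem}\label{sec:reduction}

In this section we prove Theorem \ref{th:main}. We fix $\tau\in(0,\frac14)$, and $C_\tau$ denotes constants depending only on $\tau$. All suprema of random quantities can be restricted to countable families, so they are measurable.

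The first lemma allows us to use dual potentials with bounded Hessian. It combines two known ideas: differentiating the Hopf--Lax flow along the linear interpolation of the measures, as in \cite{Le}, and the $C^{1,1}$ regularity of this flow at intermediate times \cite{LL}. A related comparison between $W_2$ and the Zolotarev distance is proved in \cite{BoBo}. Let
\[
\mathcal H=\{u\in C^2(\R^2):\ |D^2u|\le2/\tau\}.
\]

\begin{lemma}\label{lem:dual}
For probability measures $\nu_0,\nu_1$ on $Q$,
\[
W_2^2(\nu_0,\nu_1)\le\sup_{u\in\mathcal H}\Big[2(\nu_1-\nu_0)(u)-(1-2\tau)\min_{i=0,1}\|\nabla u\|_{\nu_i}^2\Big].
\]
\end{lemma}

\begin{proof}
By Kantorovich duality there is a convex function $\varphi:\R^2\to\R$ such that $\frac12W_2^2=\nu_1(u_1)-\nu_0(u_0)$, where
\[
u_0=\varphi-\tfrac12|\cdot|^2,\qquad u_t(y)=\inf_{x\in\R^2}\Big(u_0(x)+\frac{|x-y|^2}{2t}\Big).
\]
For $0<t<1$ the minimizer is unique and continuous in $(t,y)$. Hence $u$ is $C^1$ there, and $\partial_tu_t=-\frac12|\nabla u_t|^2$. Moreover $tu_t=\frac12|\cdot|^2-\Phi_t^*$, where $\Phi_t^*$ is the Legendre transform of $\Phi_t=t\varphi+\frac{1-t}2|\cdot|^2$. Since $0\le D^2\Phi_t^*\le(1-t)^{-1}$, the eigenvalues of $D^2u_t$ lie in $[-\frac1{1-t},\frac1t]$. By mollification, $u_t$ is a limit in $C^1(Q)$ of elements of $\mathcal H$ whenever $\tau\le t\le1-\tau$.

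Put $t(s)=\tau+(1-2\tau)s$ and $\nu_s=(1-s)\nu_0+s\nu_1$. Since $u_t$ is nonincreasing in $t$,
\begin{align*}
W_2^2&\le2\nu_1(u_{1-\tau})-2\nu_0(u_\tau)\\
&=\int_0^1\Big[2(\nu_1-\nu_0)(u_{t(s)})-(1-2\tau)\|\nabla u_{t(s)}\|_{\nu_s}^2\Big]\de s .
\end{align*}
The integrand is at most the supremum in the statement.
\end{proof}

The second lemma compares the norms defined by $\mu$ and by $X^N$. It is the step that depends on the dimension being two. We use a space-filling curve, a classical device in Euclidean optimization \cite{Steele}.

\begin{lemma}\label{lem:defect}
Let $\Delta$ be the supremum, over all $1$-Lipschitz maps $v:Q\to\R^2$, of
\[
\max\Big\{(1-\tau)^2\|v\|_\mu^2-\|v\|_{X^N}^2,\ (1-\tau)^2\|v\|_{X^N}^2-\|v\|_\mu^2\Big\}.
\]
Then $\E\Delta\le C_\tau/N$.
\end{lemma}

\begin{proof}
Let $\Gamma:[0,1]\to Q$ be Hilbert's curve. It is onto, and $|\Gamma(s)-\Gamma(t)|^2\le C_0|s-t|$. Let $m$ and $m^N$ be the images of $\mu$ and $X^N$ under the Borel map $x\mapsto\min\Gamma^{-1}(x)$. Then $m^N$ is the empirical measure of a sample from $m$.

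Given $v$, put $h=|v\circ\Gamma|^2$ and $L=C_0/\tau$. Young's inequality gives $(1-\tau)h(s)\le h(t)+L|s-t|$. So the $L$-Lipschitz function $k(s)=\min_t(h(t)+L|s-t|)$ satisfies $(1-\tau)h\le k\le h$. The two expressions in the statement are therefore at most
\[
\sigma(k)=\int_0^\infty\sigma(\{k>z\})\de z,
\]
with $\sigma=(1-\tau)m-m^N$ and $\sigma=(1-\tau)m^N-m$ respectively.

Let $d(s)$ be the supremum of $\sigma(P)^+$ over these two choices of $\sigma$ and over the relatively open intervals $P\subset[0,1]$ that have $s$ as an endpoint and do not contain it. We have $\sigma([0,1])<0$. Every component of $\{k>z\}$ other than $[0,1]$ is such an interval for some $s$ with $k(s)=z$, and each $s$ serves at most two components. The coarea formula gives
\[
\sigma(k)\le2\int_0^\infty\sum_{s:\,k(s)=z}d(s)\de z=2\int_0^1d(s)\,|k'(s)|\de s\le2L\int_0^1d(s)\de s .
\]
The last bound does not depend on $v$. It remains to show that $\E\,d(s)\le C_\tau/N$.

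Represent the sample as the image of independent uniform variables $U_i$ under the quantile function of $m$. The preimage of an interval $P$ as above is an interval of length $m(P)$ that starts at $m([0,s])$ or ends at $m([0,s))$. Let $B_j^+$ and $B_j^-$ count the $U_i$ in the arcs of $\R/\mathbb Z$ of length $j/N$ that respectively start and end at these two points. Rounding $m(P)$ to a multiple of $1/N$, we get
\[
N\,d(s)\le1+\sum_\pm\sum_{j=1}^N\big(|B_j^\pm-j|-\tau j\big)^+ .
\]
Each $B_j^\pm$ is binomial with mean $j$. By Bernstein's inequality, $\mathbb P(|B_j^\pm-j|\ge z)\le2e^{-\tau z/3}$ for $z\ge\tau j$. So the $j$-th term has expectation at most $6\tau^{-1}e^{-\tau^2j/3}$, which is summable.
\end{proof}

\subsection*{Estimate of $a_N$}
Put $\xi=X^N-\mu$ and $\theta=(1-2\tau)(1-\tau)^2$. The two lemmas, with $v=\frac\tau2\nabla u$, give
\begin{equation}\label{eq:step}
a_N\le N\,\E\sup_{u\in\mathcal H}\big[2\xi(u)-\theta\|\nabla u\|_\mu^2\big]+C_\tau .
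\end{equation}
By separability in $C^1(Q)$ and monotone convergence, it suffices to bound the supremum over a finite subset of $\mathcal H$. Let $F$ be the first maximizer in that subset, in a fixed order. It is a symmetric function of the sample. We use its H\'ajek projection \cite{Ha},
\[
h_x(y)=\E[F(y)\mid x_1=x]-\E F(y),
\]
where the conditional expectation is the integral over $x_2,\dots,x_N$. We have $\int h_x\,\mu(\de x)=0$ and, by symmetry,
\[
\E\,\xi(F)=\int h_x(x)\,\mu(\de x).
\]
For fixed $y$, the sum $\sum_ih_{x_i}(y)$ is the orthogonal projection of $F(y)$ on the sums of centered functions of one sample point. The same holds for the derivatives in $y$. Bessel's inequality gives
\[
N\int|D^jh_x(y)|^2\,\mu(\de x)\le\E|D^jF(y)|^2,\qquad j=1,2 .
\]
Set $f_x=\theta Nh_x$. The case $j=2$ and the bound $|D^2h_x|\le4/\tau$ show that $f$ is $4N/\tau^2$-admissible. The case $j=1$ gives
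\[
N\,\E\big[2\xi(F)-\theta\|\nabla F\|_\mu^2\big]\le\int\big[2Nh_x(x)-\theta N^2\|\nabla h_x\|_\mu^2\big]\mu(\de x)=\frac{J(f)}\theta .
\]
With \eqref{eq:step}, this proves
\begin{equation}\label{eq:up}
a_N\le\theta^{-1}S_\mu(4N/\tau^2)+C_\tau .
\end{equation}

\subsection*{Estimate of $b_N$}
Let $\lambda=N/(C_1\log N)$, where $C_1\ge2$ will be chosen depending only on $\tau$. Note that $\lambda\le N$. Let $f$ be $\lambda$-admissible, and put
\[
g=\frac1N\sum_{i=1}^N(f_{x_i}-f_{y_i}),\qquad \xi=X^N-Y^N,\qquad Z=2\xi(g)-\|\nabla g\|_\mu^2 .
\]
When $Z$ is expanded, the terms with two different indices have mean zero. Therefore
\begin{equation}\label{eq:EZ}
\E Z\ge2J(f)/N .
\end{equation}
Since $|D^2g|\le2N$, we have $\xi(g)\le\osc_Qg\le\sqrt2\,\|\nabla g\|_\mu+4N$. Hence $Z\le2+8N$ always.

Let $\hat g$ be the convolution of $g$ with an even mollifier of radius $N^{-2}$. Then
\[
|\hat g-g|\le N^{-3},\qquad|\nabla\hat g-\nabla g|\le2/N,\qquad|D^3\hat g|\le CN^3 .
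\]
By \eqref{eq:adm} and Jensen's inequality, each entry of $D^2\hat g(y)$ is an average of $N$ independent centered variables, each bounded by $2\lambda$ and with variance at most $2\lambda$. By Bernstein's inequality, its modulus exceeds $\tau/4$ with probability at most $2e^{-c\tau^2N/\lambda}=2N^{-c\tau^2C_1}$. Take a union bound over a grid of mesh $c\tau N^{-3}$. If $C_1$ is large enough, the event
\[
\mathcal G=\Big\{\sup_Q|D^2\hat g|\le\tau\Big\}
\]
has probability at least $1-C_\tau N^{-2}$.

Write $W=W_2(X^N,Y^N)$, and let $\Delta$ be the variable of Lemma \ref{lem:defect} for $Y^N$. On $\mathcal G$, Taylor's formula along an optimal matching and the definition of $\Delta$ give
\begin{gather*}
\xi(\hat g)\le W\|\nabla\hat g\|_{Y^N}+\tfrac\tau2W^2,\\
(1-\tau)\|\nabla\hat g\|_{Y^N}\le\|\nabla g\|_\mu+2/N+\sqrt\Delta .
\end{gather*}
By Young's inequality, on $\mathcal G$ we have
\[
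Z\le\theta'W^2+C_\tau(\Delta+N^{-2}),\qquad\theta'=\frac{1+\tau}{(1-\tau)^2}+\tau .
\]
Using $Z\le2+8N$ on the complement, we obtain $\E Z\le\theta'\,\E W^2+C_\tau/N$. With \eqref{eq:EZ}, this proves
\begin{equation}\label{eq:low}
S_\mu\big(N/(C_1\log N)\big)\le\theta'b_N+C_\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both $\theta$ and $\theta'$ tend to $1$ as $\tau\to0$. So \eqref{eq:up} and \eqref{eq:low} give the outer inequalities in \eqref{eq:main}.

For the middle one we use the argument of \cite[Prop.~2.1]{AST}, with couplings in place of maps. Choose an optimal coupling of $\mu$ with the empirical measure as a measurable function of the sample. Let $z$ have law $\mu$, independently of the samples. Given $z$ and the samples, draw $x$ and $y$ independently from the conditional laws of the couplings with $X^N$ and with $Y^N$. Given the samples, $(x,y)$ couples $X^N$ and $Y^N$. Given $z$ alone, $x$ and $y$ are independent with the same law, so $\E\,(x-z)\cdot(y-z)\ge0$. Hence $\E|x-y|^2\le2\,\E|x-z|^2$, and $b_N\le a_N$.

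The remaining statements follow because $S_\mu$ is monotone and the logarithms of both its arguments in \eqref{eq:main} are asymptotic to $\log N$.
\end{proof}

\section{Estimate from above}\label{sec:above}

From now on $\lambda\to\infty$. Constants may depend on $\mu$, $\Lambda$ and the set that carries $\mu_s$, but not on $\lambda$.

For a family $f$ put $\bar f=\int f_x\,\mu(\de x)$. If $f$ is $\lambda$-admissible, then $g=f-\bar f$ is $2\lambda$-admissible and $J(g)=J(f)+\|\nabla\bar f\|_\mu^2\ge J(f)$. The family $g$ is \emph{centered}, that is, $\bar g=0$. For a centered family,
\begin{equation}\label{eq:centered}
J(g)=2\int g_x(x)\,\mu(\de x)-\cE,\qquad\cE=\int\|\nabla g_x\|_\mu^2\,\mu(\de x).
\end{equation}
We bound the first term by testing $\nabla g_x$ against a unit flow, as in Thomson's principle. For $0<r\le1$ let
\[
V_{x,r}(y)=\frac{x-y}{2\pi\max(|x-y|,r)^2},\qquad w_r(z)=\frac1{r^2+|z|^2}.
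\]
For every finite measure $\nu$,
\begin{equation}\label{eq:layer}
\int w_r(y-x)\,\nu(\de y)=\int_0^\infty\nu(B(x,s))\,\frac{2s\de s}{(r^2+s^2)^2}.
\end{equation}
In particular, at a Lebesgue point $x\in\Lambda$ of $\rho$,
\begin{equation}\label{eq:leb}
\int_\Lambda w_r(y-x)\,|\rho(y)-\rho(x)|\de y=o(\log\lambda),
\end{equation}
uniformly for $c\lambda^{-1/2}\le r\le1$.

Let $u\in C^2(\R^2)$ have mean zero on $\Lambda$. A fixed linear extension operator and Poincar\'e's inequality give $\tilde u\in H_0^1(B(0,4))$ with $\tilde u=u$ on $\Lambda$ and $\|\nabla\tilde u\|_{L^2}\le C\|\nabla u\|_{L^2(\Lambda)}$. We denote by $\langle u\rangle_{x,r}$ the mean of $\tilde u$ on $B(x,r)$.

\begin{lemma}\label{lem:basic}
For such $u$, for $x\in\Lambda$ and $0<r\le1$,
\begin{align}
\Big|\langle u\rangle_{x,r}-\int_\Lambda\nabla u\cdot V_{x,r}\Big|&\le C\beta(x,r)\,\|\nabla u\|_{L^2(\Lambda)},\label{eq:flow}\\
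|u(x)-\langle u\rangle_{x,r}|&\le C\|\nabla u\|_{L^2(\Lambda)}+Cr\|D^2u\|_{L^2(B(x,r))},\label{eq:point}
\end{align}
where $\beta(x,r)^2=\log\big(8/\max(r,\dist(x,\partial\Lambda))\big)$.
\end{lemma}

\begin{proof}
Write $B=B(x,r)$. Since $\nabla\cdot V_{x,r}=-\one_B/|B|$, we have $\langle u\rangle_{x,r}=\int\nabla\tilde u\cdot V_{x,r}$. The Cauchy--Schwarz inequality on $B(0,4)\setminus\Lambda$ gives \eqref{eq:flow}.

By the embedding $H^2\subset L^\infty$, Poincar\'e's inequality and scaling, there is an affine function $a$ with
\[
\|u-a\|_{L^\infty(B)}+\|\nabla(u-a)\|_{L^2(B)}\le Cr\|D^2u\|_{L^2(B)} .
\]
Since $|B\cap\Lambda|\ge cr^2$, we have $r|\nabla a|\le C\|\nabla a\|_{L^2(B\cap\Lambda)}$. So $\osc_Bu$ is bounded by the right-hand side of \eqref{eq:point}. Finally, by Poincar\'e's inequality on $B$, the means of $\tilde u$ on $B$ and on $B\cap\Lambda$ differ by at most $C\|\nabla\tilde u\|_{L^2}$.
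\end{proof}

The next lemma accounts for the factor $1-\mu(\{x\})$.

\begin{lemma}\label{lem:orth}
Let $\nu$ be a finite measure on $Q$. Let $U_x$ be vector fields, depending on $\lambda$, with $|U_x(y)|\le C/|x-y|$ and $\|U_x\|_\nu^2\le C\log\lambda$. Put $\bar U=\int U_x\,\mu(\de x)$. Then
\[
\int\|U_x-\bar U\|_\nu^2\,\mu(\de x)=\int\big(1-\mu(\{x\})\big)\|U_x\|_\nu^2\,\mu(\de x)+o(\log\lambda).
\]
\end{lemma}

\begin{proof}
The left-hand side is $\int\|U_x\|_\nu^2\,\mu(\de x)-\iint\nu(U_x\cdot U_{x'})\,\mu(\de x)\mu(\de x')$. The diagonal $x=x'$ gives the term with $\mu(\{x\})$. If $x\ne x'$, every $y$ is at distance at least $|x-x'|/2$ from one of the two points. Hence $|\nu(U_x\cdot U_{x'})|\le C\sqrt{\log\lambda}/|x-x'|$. The same quantity is at most $C\log\lambda$, so dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:upper}
Assume {\rm(H)}. Let $r(x)\in[c\lambda^{-1/2},1]$ be Borel radii, depending on $\lambda$. Suppose that every centered $2\lambda$-admissible family $g$ with $\int_\Lambda g_x=0$ satisfies
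\begin{equation}\label{eq:cut}
\int\big|g_x(x)-\langle g_x\rangle_{x,r(x)}\big|\,\mu(\de x)\le C\sqrt\cE+C\sqrt{\log\lambda}.
\end{equation}
Then
\[
S_\mu(\lambda)\le\frac1{2\pi}\int\big(1-\mu(\{x\})\big)\log\frac1{r(x)}\ \frac{\mu(\de x)}{\rho(x)}+o(\log\lambda).
\]
\end{lemma}

\begin{proof}
Subtracting from each $f_x$ its mean on $\Lambda$ does not change $J$. After centering, it therefore suffices to bound $J(g)$ for $g$ as in the statement. Put $V_x=V_{x,r(x)}$ and $\nu=\one_\Lambda\,\rho^{-1}\de y$. Since $\mu(\Lambda)=1$, dominated convergence gives $\int\beta(x,r(x))^2\mu(\de x)=o(\log\lambda)$. Since $g$ is centered, we may replace $V_x$ by $V_x-\bar V$ in $\iint_\Lambda\nabla g_x\cdot V_x\de y\,\mu(\de x)$. Thus \eqref{eq:flow} and \eqref{eq:cut} give
\[
\int g_x(x)\,\mu(\de x)\le\big(\sqrt v+o(\sqrt{\log\lambda})\big)\sqrt\cE+C\sqrt{\log\lambda},
\]
where $v=\int\|V_x-\bar V\|_\nu^2\,\mu(\de x)\le C\log\lambda$. By \eqref{eq:centered}, $J(g)\le v+o(\log\lambda)$.

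We have $\|V_x\|_\nu^2\le C\log\lambda$ for all $x$. At a Lebesgue point, \eqref{eq:leb} and the lower bound on $\rho$ give
\[
\|V_x\|_\nu^2=\frac1{2\pi\rho(x)}\log\frac1{r(x)}+o(\log\lambda).
\]
Lemma \ref{lem:orth} and dominated convergence finish the proof.
\end{proof}

\subsection*{Estimate for a general singular part}
We check \eqref{eq:cut} for the radii $r_\lambda$. Let $\Lambda_r=\{x\in\Lambda:r_\lambda(x)=r\}$. At most $C\log\lambda$ of these sets are nonempty. By \eqref{eq:radius}, a maximal disjoint family of discs of radius $r$ centered in $\Lambda_r$ has at most $(\lambda r^4)^{-1}$ members. So the $r$-neighborhood $\Lambda_r'$ of $\Lambda_r$ has area at most $C/(\lambda r^2)$. By the Cauchy--Schwarz inequality and \eqref{eq:adm},
\[
\int_{\Lambda_r}r\|D^2g_x\|_{L^2(B(x,r))}\,\mu(\de x)\le r\sqrt{\mu(\Lambda_r)}\,\sqrt{2\lambda|\Lambda_r'|}\le C\sqrt{\mu(\Lambda_r)} .
\]
The sum over $r$ is at most $C\sqrt{\log\lambda}$, so \eqref{eq:point} gives \eqref{eq:cut}. Hence, under (H),
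\begin{equation}\label{eq:SI}
S_\mu(\lambda)\le I(\lambda)+o(\log\lambda).
\end{equation}

The definition of $r=r_\lambda(x)$ also gives
\begin{equation}\label{eq:max}
\mu(B(x,2r))<16\lambda r^4 .
\end{equation}
Together with \eqref{eq:radius}, this shows that
\begin{equation}\label{eq:dim}
\frac{\log(1/r_\lambda(x))}{\log\lambda}\to\frac1{4-\alpha(x)}
\end{equation}
wherever the local dimension exists. Note that $\alpha(x)=2$ for Lebesgue-almost every $x\in\Lambda$.

\subsection*{Estimate for an arc}
In the setting of Theorem \ref{th:arc}, let $K=\gamma([0,1])$ and
\begin{equation}\label{eq:scales}
\ell=\lambda^{-1/2},\qquad T=1/\lceil\lambda^{\alpha-1}\rceil,\qquad r=T^{1/\alpha}.
\end{equation}
Thus $\frac12\ell^{2\alpha-2}\le T\le\ell^{2\alpha-2}$. We take $r(x)=r$ on $K$ and $r(x)=r_\lambda(x)$ elsewhere. By the previous estimate, only the integral over $K$ in \eqref{eq:cut} has to be checked.

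Divide $[0,1]$ into intervals $P$ of length $T$. Let $x\in\gamma(P)$ and write $u=g_x$. The set $\gamma(P)$ is connected and has diameter at least $r/C$. For a small constant $c$, it therefore meets every circle of center $x$ and radius at most $cr$, and these circles lie in $\Lambda$. By Poincar\'e's inequality and Fubini's theorem, one such circle $\Sigma$, of radius at least $cr/2$, satisfies
\[
\int_\Sigma\big(|\nabla u|+r^{-1}|u-\langle u\rangle_{x,r}|\big)\le C\|\nabla u\|_\mu .
\]
This bounds $|u-\langle u\rangle_{x,r}|$ on all of $\Sigma$. Hence
\begin{equation}\label{eq:circle}
|u(x)-\langle u\rangle_{x,r}|\le\osc_{\gamma(P)}u+C\|\nabla u\|_\mu .
\end{equation}

To bound the oscillation, put $\gamma(s)=\gamma(1)$ for $s>1$, and let $\hat\gamma(s)$ be the mean of $\gamma$ on $[s,s+\ell^\alpha]$. Then $|\hat\gamma-\gamma|\le C\ell$ and $|\hat\gamma'|\le C\ell^{1-\alpha}$. On a disc of radius $C\ell$ centered on $K$, the bound $|D^2u|\le2\lambda$ gives $|\nabla u|\le C\ell^{-1}\|\nabla u\|_\mu+C\lambda\ell$. So $|u\circ\gamma-u\circ\hat\gamma|\le C\|\nabla u\|_\mu+C$. Let $H_x(s)$ be the mean of $|D^2g_x|$ on the segment from $\gamma(s)$ to $\hat\gamma(s)$. Then
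\[
\osc_P(u\circ\hat\gamma)\le C\ell^{1-\alpha}\int_P|\nabla u(\gamma(s))|\de s+C\ell^{2-\alpha}\int_PH_x(s)\de s .
\]
The first term is at most $C\ell^{1-\alpha}\sqrt T\,\|\nabla u\|_\mu\le C\|\nabla u\|_\mu$. For the second, \eqref{eq:adm} gives $\int H_x(s)^2\mu(\de x)\le2\lambda$. Its integral over $x\in\gamma(P)$ is therefore at most $C\ell^{2-\alpha}T\sqrt{T\lambda}\le CT$.

Summing over the $1/T$ intervals and using \eqref{eq:circle}, we obtain \eqref{eq:cut}. Lemma \ref{lem:upper} and \eqref{eq:dim} now give
\begin{equation}\label{eq:arcup}
\limsup_{\lambda\to\infty}\frac{4\pi S_\mu(\lambda)}{\log\lambda}\le|\Lambda|+\Big(2-\frac2\alpha\Big)\int\frac{\de\mu_s}\rho .
\end{equation}

\section{Estimate from below}\label{sec:below}

We build admissible families from $G_r(z)=-\frac1{4\pi}\log(r^2+|z|^2)$. This function satisfies
\[
G_r(0)=\frac1{2\pi}\log\frac1r,\qquad|\nabla G_r|^2\le\frac{w_r}{4\pi^2},\qquad|D^2G_r|\le Cw_r .
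\]

\begin{proof}[Proof of Theorem \ref{th:below}]
Fix a Lebesgue-null Borel set that carries $\mu_s$. Let $A_M$ be the set of points $x\in Q$ outside it such that $\rho(x)\ge1/M$, $\mu(B(x,s))\le Ms^2$ for all $s$, and $\mu(B(x,s))/(\pi s^2)\to\rho(x)$ as $s\to0$. By the differentiation theorem, $|A_M|\to|\{\rho>0\}|$ as $M\to\infty$. With $r=\lambda^{-1/2}$, put
\begin{equation}\label{eq:acfamily}
f_x(y)=\one_{A_M}(x)\,G_r(y-x)/\rho(x).
\end{equation}
Since $w_r\le\lambda$ and $\int w_r^2=\pi\lambda$, this family is $C_M\lambda$-admissible.

For $x\in A_M$ we have $|\mu(f_x)|\le C_M$. By \eqref{eq:layer}, the integral $\int w_r(y-x)\,\mu(\de y)$ is at most $C_M\log\lambda$ and is asymptotic to $\pi\rho(x)\log\lambda$. Dominated convergence gives
\begin{equation}\label{eq:acvalue}
J(f)\ge\frac{|A_M|}{4\pi}\log\lambda-o(\log\lambda).
\end{equation}
It remains to apply Theorem \ref{th:main} and let $M\to\infty$.
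\end{proof}

For $x$ in the singular part, $G_r(\cdot-x)$ may have too much energy with respect to $\mu_s$. We therefore flatten it on the compact set $K$ that carries $\mu_s$. Let $K_r$ be the closed $r$-neighborhood of $K$. In both cases below we will have, for some $\zeta>0$,
\begin{equation}\label{eq:thin}
|K_r\cap B(x,s)|\le Cs^2(r/s)^\zeta\qquad(x\in\R^2,\ 0<r\le s),
\end{equation}
and we will construct $C^2$ maps $\Pi_r:\R^2\to\R^2$ with
\begin{equation}\label{eq:Pi}
\Pi_r(y)=y\ \text{ for }y\notin K_r,\qquad|\Pi_r(y)-y|\le Cr,\qquad|D\Pi_r|\le C .
\end{equation}
Assume (H). Let $A_M'$ be the set of Lebesgue points $x\in\Lambda$ such that $\int_{B(x,s)}\rho\le Ms^2$ for all $s$. Then $\mu(A_M')\to1$.

\begin{lemma}\label{lem:flat}
Assume {\rm(H)}, \eqref{eq:thin} and \eqref{eq:Pi}. For $x\in A_M'$ and $c\lambda^{-1/2}\le r\le1$, put
\begin{equation}\label{eq:flatfamily}
f_x(y)=G_r(\Pi_r(y)-x)/\rho(x).
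\end{equation}
Then, with $w=w_r(y-x)$,
\begin{equation}\label{eq:der}
|\nabla f_x(y)|\le C|D\Pi_r(y)|\sqrt w,\qquad|D^2f_x(y)|\le C\big(r^{-1}+|D^2\Pi_r(y)|\big)\sqrt w .
\end{equation}
Moreover, with $R=\log(1/r)/(2\pi\rho(x))$,
\begin{gather*}
f_x(x)-\mu(f_x)=\big(1-\mu(\{x\})\big)R+o(\log\lambda),\\
\int|\nabla f_x|^2\rho\de y\le R+o(\log\lambda).
\end{gather*}
The errors are $o(\log\lambda)$ for each $x$, and are at most $C_M\log\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi}, $w_r(\Pi_r(y)-x)$ is comparable to $w$. This gives \eqref{eq:der}. It also gives $f_x(x)=R+O(1)$ and $|f_x(y)|\le C\log(8/(r+|x-y|))$ on $Q$. By dominated convergence, the integral of $f_x$ over $Q\setminus\{x\}$ with respect to $\mu$ is $o(\log\lambda)$.

Next,
\[
|\nabla f_x|^2\le\frac w{4\pi^2\rho(x)^2}+Cw\,\one_{K_r}.
\]
We have $\int_Qw\de y\le2\pi\log(1/r)+C$. By \eqref{eq:layer} and \eqref{eq:thin}, $\int_{K_r}w\de y\le C$. By \eqref{eq:leb} we may replace $\rho(y)$ by $\rho(x)$, which gives the energy estimate. The uniform bound follows from \eqref{eq:layer} and the definition of $A_M'$.
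\end{proof}

We also need to know that $I$ is insensitive to logarithmic factors.

\begin{lemma}\label{lem:stable}
Under {\rm(H)}, $I$ is nondecreasing and $I(\lambda\log^5\lambda)-I(\lambda)=o(\log\lambda)$.
\end{lemma}

\begin{proof}
The radius $r_\lambda$ is nonincreasing in $\lambda$, so $I$ is nondecreasing. Let $\lambda'=\lambda\log^5\lambda$, and let $n$ be a power of $2$ comparable to $\log^4\lambda$. If $r_\lambda(x)=r$ and $r_{\lambda'}(x)<r/n$, then
\[
\mu(B(x,r/n))<\lambda'r^4n^{-4}\le\epsilon\,\mu(B(x,r)),\qquad\epsilon=n^{-4}\log^5\lambda .
\]
Consider a grid of side $r/(2n)$. A square that contains such an $x$ has mass at most $\epsilon$ times the mass of its $r$-neighborhood. These neighborhoods overlap at most $Cn^2$ times, so such points have total mass at most $Cn^2\epsilon$. Summing over the $O(\log\lambda)$ values of $r$, we get $\mu(\{r_{\lambda'}<r_\lambda/n\})\le C/\log^2\lambda$. Hence $I(\lambda')-I(\lambda)\le C\log n+C$.
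\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dust}]
Part (1) follows from \eqref{eq:SI}, Lemma \ref{lem:stable} and Theorem \ref{th:main}, since $I(N)\le C\log N$.

For part (2), let $K$ be the compact uniformly disconnected set. Fix an integer $n\ge12/\kappa$ and divide any square of side $s$ into $n^2$ equal squares. At least one of them misses $K$. Otherwise a row would give a sequence in $K$ with steps at most $\kappa s/4$ and diameter larger than $s/4$. Iterating this subdivision proves \eqref{eq:thin}.

Call two points of $K$ equivalent if they are joined by a sequence in $K$ with steps at most $\kappa r$. There are finitely many classes $K^j$. They have diameter at most $r$ and mutual distances at least $\kappa r$. Choose $z_j\in K^j$. Choose smooth cut-off functions $\chi_j$, equal to $1$ near $K^j$, supported within distance $\kappa r/3$ of $K^j$, and with $|D^i\chi_j|\le Cr^{-i}$ for $i\le2$. The map
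\[
\Pi_r(y)=y+\sum_j\chi_j(y)\,(z_j-y)
\]
satisfies \eqref{eq:Pi} and $|D^2\Pi_r|\le C/r$, and $D\Pi_r=0$ on $K$.

Define $f_x$ by \eqref{eq:flatfamily} with $r=r_\lambda(x)$ for $x\in A_M'$, and put $f_x=0$ otherwise. By \eqref{eq:der}, $|D^2f_x|\le Cr_\lambda(x)^{-2}\le C\lambda$. By \eqref{eq:max}, the part of $\Lambda_r$ in any disc of radius $r$ has mass at most $16\lambda r^4$. Tiling $Q$ by squares of side $r$, we obtain for every $y$
\[
\int_{\Lambda_r}|D^2f_x(y)|^2\,\mu(\de x)\le C\lambda\int_Qw_r(y-x)\de x\le C\lambda\log\lambda .
\]
Thus $f-\bar f$ is $C\lambda\log^2\lambda$-admissible, with $C$ independent of $M$.

Since $\nabla f_x=0$ on $K$, the singular part does not contribute to $\|\nabla f_x\|_\mu$. Lemma \ref{lem:flat}, and Lemma \ref{lem:orth} with $\nu=\mu$ and $U_x=\nabla f_x$, give
\[
J(f-\bar f)\ge I(\lambda)-C\big(1-\mu(A_M')\big)\log\lambda-o(\log\lambda).
\]
Letting $M\to\infty$, we get $S_\mu(C\lambda\log^2\lambda)\ge I(\lambda)-o(\log\lambda)$. Now take $\lambda=N/\log^4N$. Theorem \ref{th:main} and Lemma \ref{lem:stable} give $b_N\ge I(N)-o(\log N)$.

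Formula \eqref{eq:dust} follows from \eqref{eq:dim} by dominated convergence.
\end{proof}

For an arc we use Whitney's observation \cite{Wh} that a function can vary along a nonrectifiable curve on which its gradient vanishes. We need the following case of his extension theorem \cite[Ch.~VI, Thm.~4]{Stein}. Let $K$ be compact and $1<\alpha<2$. Suppose that $\Psi:K\to\R^2$ satisfies $|\Psi|\le L$ and $|\Psi(y)-\Psi(y')|\le L|y-y'|^\alpha$. Then $\Psi$ has a $C^1$ extension to $\R^2$ such that $D\Psi=0$ on $K$ and $|D\Psi(y)-D\Psi(y')|\le CL|y-y'|^{\alpha-1}$ everywhere.

\begin{proof}[Proof of Theorem \ref{th:arc}]
For $\alpha=1$ the result follows from \eqref{eq:arcup} and Theorems \ref{th:main} and \ref{th:below}. Let $\alpha>1$, and take $\ell$, $T$, $r$ as in \eqref{eq:scales}. For large $\lambda$ we have $\ell\le r$.

The part of $K=\gamma([0,1])$ in a disc of radius $s$ comes from a parameter interval of length at most $Cs^\alpha$. This gives \eqref{eq:thin} with $\zeta=2-\alpha$. By \eqref{eq:layer}, it also gives
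\begin{equation}\label{eq:ws}
\int w_r(y-x)\,\mu_s(\de x)\le Cr^{\alpha-2}\qquad\text{for all }y .
\end{equation}

Define $\Psi$ on $K$ by letting $\Psi\circ\gamma$ be the piecewise affine interpolation of $\gamma$ at the multiples of $T$. Then $|\Psi(y)-y|\le Cr$ on $K$. Since $\Psi\circ\gamma$ is $Cr/T$-Lipschitz, the extension theorem applies with $L=Cr^{1-\alpha}$. Let $\hat\Psi$ be the mollification of the extension at scale $\ell$, and put $\delta=(\ell/r)^{\alpha-1}$. Then $|D\hat\Psi|\le C\delta$ on $K$, and $|D^2\hat\Psi|\le C\delta/\ell$ everywhere. On $K_r$ we have $|D\hat\Psi|\le C$ and $|\hat\Psi(y)-y|\le Cr$.

Take a smooth cut-off function $\chi$, equal to $1$ near $K$, supported in $K_r$, and with $|D^i\chi|\le Cr^{-i}$ for $i\le2$. Put $\Pi_r(y)=y+\chi(y)(\hat\Psi(y)-y)$. This map satisfies \eqref{eq:Pi}. Since $1/r\le\delta/\ell$, it also satisfies
\[
|D\Pi_r|\le C\delta\ \text{ on }K,\qquad|D^2\Pi_r|\le C\delta/\ell .
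\]

Define $f_x$ by \eqref{eq:flatfamily} for $x\in K\cap A_M'$, and put $f_x=0$ otherwise. By the choice of $r$,
\[
\delta^2r^{\alpha-2}=\ell^{2\alpha-2}/T\le2 .
\]
So \eqref{eq:der} and \eqref{eq:ws} give
\[
|D^2f_x|\le\frac{C\delta}{\ell r}\le C\lambda,\qquad\int|D^2f_x(y)|^2\mu(\de x)\le C\lambda,\qquad\|\nabla f_x\|_{\mu_s}^2\le C .
\]
The family is $C\lambda$-admissible. Since $\mu$ has no atoms, Lemma \ref{lem:flat} gives
\[
J(f)\ge\Big(1-\frac1\alpha\Big)\frac{\log\lambda}{2\pi}\int_{A_M'}\frac{\de\mu_s}\rho-o(\log\lambda).
\]
Add the family \eqref{eq:acfamily}, with $A_M$ disjoint from $K$. The sum is $C_M\lambda$-admissible. The two families are nonzero on disjoint sets of $x$, so their values of $J$ add. Using \eqref{eq:acvalue} and letting $M\to\infty$, we see that the lower limit of $4\pi S_\mu(\lambda)/\log\lambda$ is at least \eqref{eq:arc}. The result follows from \eqref{eq:arcup} and Theorem \ref{th:main}.
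\end{proof}

\section{A vanishing density}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{th:zero}]
Put $r=\lambda^{-1/2}$, $\delta=\lambda^{-1/4}$ and $\sigma=\one_{\{t>0\}}-p$. Then $\mu(\sigma)=0$ and $\mu(\sigma^2)=p(1-p)$. By Theorem \ref{th:main}, we have to prove that
\begin{equation}\label{eq:goal}
S_\mu(\lambda)\sim\Big(\frac1{4\pi}+\frac{p(1-p)}{2\bar h}\Big)\log\lambda .
\end{equation}

\emph{From below.} Let $\psi(y)=\bar h^{-1}\operatorname{arsinh}(t(y)/\delta)$. Since $|D^2\psi|\le C\sqrt\lambda$, the family $\sigma(x)\psi$ is $C\lambda$-admissible. We have
\[
\mu(\sigma\psi)\sim\frac{2p(1-p)}{\bar h}\log\frac1\delta,\qquad\|\nabla\psi\|_\mu^2\sim\frac2{\bar h}\log\frac1\delta .
\]
So its value of $J$, which is $2\mu(\sigma\psi)-p(1-p)\|\nabla\psi\|_\mu^2$, is asymptotic to $p(1-p)\log\lambda/(2\bar h)$. Add the family \eqref{eq:acfamily}. The mixed term in the energy is at most $C_M$, because $\rho|\nabla\psi|\le C$ and $|\nabla G_r(z)|\le C/|z|$. Using \eqref{eq:acvalue} and letting $M\to\infty$, we obtain the estimate from below in \eqref{eq:goal}.

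\emph{From above.} Let $g$ be centered and $2\lambda$-admissible. Put $\omega(s)=h(\frac12,s)/\bar h$, which we also regard as a function of the second coordinate on $Q$. Let
\[
m_\pm(u)=\int_0^1u(\tfrac12\pm\tfrac12,s)\,\omega(s)\de s .
\]
Let $x$ be an interior point of $Q$ with $\pm t(x)>0$, and let $R_x$ be the interior of $\{y\in Q:\pm t(y)>|t(x)|/2\}$. On this rectangle $\rho\ge c\rho(x)$. Its width lies between $\frac14$ and $\frac12$, so Lemma \ref{lem:basic} and the trace inequality hold on $R_x$ with uniform constants. Apply them to $g_x$ minus its mean on $R_x$. Since $r\|D^2g_x\|_{L^2(B(x,r))}\le C$, we get
\begin{equation}\label{eq:half}
\Big|g_x(x)-m_\pm(g_x)-\int_{R_x}\nabla g_x\cdot V_{x,r}\Big|\le\frac{C\beta(x)}{\sqrt{\rho(x)}}\|\nabla g_x\|_\mu+C,
\end{equation}
where $\beta(x)^2=\log(8/\dist(x,\partial R_x))$. Since $\int_Q\beta^2\de x<\infty$, the $\mu$-integral of the right-hand side is at most $C\sqrt\cE+C$.

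With the same choice of sign,
\begin{equation}\label{eq:sides}
m_\pm(g_x)=p\,m_+(g_x)+(1-p)\,m_-(g_x)+\sigma(x)\int_Q\omega\,\partial_1g_x\de y .
\end{equation}
The first two terms have $\mu$-integral zero, because $g$ is centered. Translating horizontally by $2\delta$, we have on $Q$
\[
\int_{\{|t|<\delta\}}|\partial_1g_x|\le\int_{\{\delta<t<3\delta\}}|\partial_1g_x|+2\delta\int_{\{|t|<3\delta\}}|D^2g_x| .
\]
The first term on the right is at most $C\|\nabla g_x\|_\mu$. By \eqref{eq:adm}, the second has $\mu$-integral at most $C\delta^2\sqrt\lambda=C$. So we may remove the strip $\{|t|<\delta\}$ from the integral in \eqref{eq:sides}. With \eqref{eq:half}, this gives
\[
\int g_x(x)\,\mu(\de x)\le(\sqrt v+C)\sqrt\cE+C,
\]
where
\[
v=\iint_Q\big|\one_{R_x}V_{x,r}+\sigma(x)\,\omega\,\one_{\{|t|>\delta\}}\,e_1\big|^2\,\frac{\de y}{\rho(y)}\,\mu(\de x).
\]

Expand the square. The quantity $\rho(x)\int_{R_x}|V_{x,r}|^2/\rho$ is at most $C\log\lambda$, and is asymptotic to $\log\lambda/(4\pi)$ for almost every $x$. The mixed term is bounded, because $\rho(x)\int_{R_x}|V_{x,r}|/\rho\le C$. The last term is
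\[
p(1-p)\int_{\{|t|>\delta\}}\frac{\omega^2}{|t|\,h}\de y\sim\frac{2p(1-p)}{\bar h}\log\frac1\delta .
\]
Hence $v$ is asymptotic to the right-hand side of \eqref{eq:goal}. By \eqref{eq:centered}, $J(g)\le(\sqrt v+C)^2+C$, which completes the proof.
\end{proof}

\end{document}
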